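# The second-order term of the fingerprinting capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the binary fingerprinting capacity against $k$ colluders under the marking assumption is
$$C_{k,2}=\frac1{2k^2\ln2}\left(1+\frac{8s_*}{\pi\sqrt k}+o(k^{-1/2})\right),$$
where $s_*>0$ is the value of an extremal problem for the Poisson distribution. The same constant gives the second-order term for every alphabet size in the restricted digit model. We also prove a lower bound that holds for all coalition and alphabet sizes and has the optimal leading constant. No regularity of the attack is assumed.

## 1. Introduction

### The game

Let $k\ge1$ and $q\ge2$. Given a probability vector $w$ on $q$ symbols, the coalition sees the tally $Z\sim\mathrm{Mult}(k,w)$. An *attack* $\theta$ outputs the symbol $Y=y$ with probability $\theta_y(Z)$, where $\theta_y(z)=0$ if $z_y=0$. Let $I_\theta(w)=I(Z;Y)$, in nats, and put
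$$V_{k,q}=\min_\theta\max_w I_\theta(w).$$

By Moulin's coding theorem [1] and the saddle-point theorem of Huang and Moulin [2, 3], the fingerprinting capacity in bits per position is
$$C_{k,q}=\frac{V_{k,q}}{k\ln 2}$$
(see also [4, §§2.4–2.5]). For $q=2$ this is exactly the game of [2]. For $q\ge3$ it is the restricted digit model of [3, 4], in which the pirates must output a symbol they received.

### Previous results

* Huang and Moulin [2] proved $\frac2{\pi^2k}\le V_{k,2}\le\frac1k$ and conjectured $V_{k,2}\sim\frac1{2k}$. Amiri and Tardos [5] stated the asymptotic lower bound $\frac1{2k}$.
* Huang and Moulin [3] obtained $V_{k,2}\sim\frac1{2k}$. Boesten and Škorić [4] obtained $V_{k,q}\sim\frac{q-1}{2k}$. See [6] for other attack models.

The derivations in [3, 4] assume that the attack samples a fixed smooth function of $z/k$. Joudeh and Škorić [7] note that the uniformity needed for this passage to the limit is usually glossed over. I know of no earlier determination of the order or the sign of the next term.

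### New results

Write $\operatorname{Ent}f=E[f\ln f]-Ef\,\ln Ef$. A subscript $\lambda$ means that $Z$ is Poisson with mean $\lambda$. Let $\mathcal A$ be the set of nonnegative sequences $(a_z)_{z\ge0}$ with $a_0=0$ such that
$$E_\lambda a_Z<\infty\quad\text{and}\quad\operatorname{Ent}_\lambda a_Z\le\tfrac12\qquad\text{for all }\lambda>0.$$
Define
$$\sigma(a)=\lim_{\lambda\to\infty}\frac{\lambda-E_\lambda a_Z}{2\sqrt\lambda},\qquad s_*=\inf_{a\in\mathcal A}\sigma(a),\qquad \beta_q=\frac{2q\,\Gamma(q/2)}{\sqrt\pi\,\Gamma((q-1)/2)}.$$
Lemma 7 shows that the limit exists in $(-\infty,\infty]$.

**Theorem 1.** We have $\frac1{25}\le s_*\le1$. For every fixed $q\ge2$, as $k\to\infty$,
$$V_{k,q}=\frac{q-1}{2k}+\frac{\beta_q\,s_*}{k^{3/2}}+o(k^{-3/2}).$$

Since $\beta_2=4/\pi$, this gives the formula in the abstract. Geometrically, $\beta_q$ is the ratio of boundary area to volume for the positive orthant of the unit sphere in $\mathbb R^q$. I do not have a closed form for $s_*$.

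**Theorem 2.** Let $\psi=\Gamma'/\Gamma$. For all $k\ge1$ and $q\ge2$,
$$\ln\Big(1+\frac{q-1}{2k}\Big)<\psi\Big(k+\frac q2\Big)-\ln k\le V_{k,q}\le\ln\Big(1+\frac{q-1}k\Big).$$

The upper bound is elementary, and the lower bound is the new part. For $q=2$ it improves the lower bound of [2] for every $k$, by a factor tending to $\pi^2/4$. The two bounds determine the capacity within a factor $2$, uniformly in $k$ and $q$.

The proofs build on several existing ideas. The arcsine prior comes from Tardos [8], and the spherical geometry appears in [4]. The likelihood ratio of the interleaving attack is used for decoding in [9]. Boundary corrections of priors and estimators appear, for other minimax problems, in Xie–Barron [10] and Braess–Sauer [11].

## 2. Tools

The letters $C,c$ denote positive constants that may change from line to line.

The functional $\operatorname{Ent}$ is convex and homogeneous of degree one, and conditional expectation does not increase it. Also $I_\theta(w)=\sum_y\operatorname{Ent}\theta_y(Z)$. Put $\Phi_u(x)=x\ln(x/u)-x+u$. We use the standard facts
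$$(\sqrt x-\sqrt u)^2\le\Phi_u(x)\le\frac{(x-u)^2}u,\qquad \operatorname{Ent}f=\inf_{u>0}E\Phi_u(f)\ge\operatorname{Var}\sqrt f,\tag{1}$$
$$E[fh]\le\operatorname{Ent}f+Ef\cdot\ln Ee^h.\tag{2}$$
In (2), $h$ may equal $-\infty$ where $f=0$.

Suppose $f\ge0$, $f+\Delta\ge0$, and $\Delta=0$ wherever $f=0$. With $\rho=E[\Delta^2/f]$,
$$\operatorname{Ent}(f+\Delta)\le\operatorname{Ent}f+\sqrt{\rho\operatorname{Var}f/Ef}+\rho.\tag{3}$$
To see this, take $u=Ef$ in the identity $\Phi_u(f+\Delta)=\Phi_u(f)+\Delta\ln(f/u)+\Phi_f(f+\Delta)$. Then use Cauchy–Schwarz and $f\ln^2(f/u)\le(f-u)^2/u$.

For $z\ge1$ the Poisson probabilities satisfy
$$P_\lambda(z)=P_z(z)e^{-\Phi_\lambda(z)},\qquad P_z(z)\asymp z^{-1/2}.\tag{4}$$

**Locality.** Let $Z$ be Poisson or binomial with mean at most $M$, where $M\ge1$. Suppose two functions between $0$ and $C(1+Z)$ agree outside an event of probability $O(e^{-cM})$. By Cauchy–Schwarz, their means, variances and entropies differ by $O(e^{-c'M})$. We use this together with Chernoff bounds.

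Put $\delta(z)=\psi(z+\frac12)-\ln z$. The classical formula $\delta(z)=\int_0^\infty e^{-zu}\big(\frac1u-\frac1{2\sinh(u/2)}\big)du$ gives
$$0<\delta(z)<\frac1{24z^2}\qquad(z>0).\tag{5}$$

For an attack $\theta$ and $w$ in the open simplex, define
$$L_y(w)=E\Big[\theta_y(Z)\ln\frac{Z_y}{kw_y}\Big],\qquad L=\sum_yL_y.$$
By (2), $L_y\le\operatorname{Ent}\theta_y$, so $L\le I_\theta$. Equality holds for the *interleaving attack* $\theta_y(z)=z_y/k$.

**Lemma 3.** Let $Z$ be $\mathrm{Poisson}(\lambda)$ with $\lambda\ge0$, or $\mathrm{Bin}(k,\lambda/k)$ with $0\le\lambda\le k$. Suppose $a\ge0$, $a_0=0$, and for every such $\lambda$ the variable $a_Z$ has finite mean and $\operatorname{Ent}a_Z\le v$. Then $a_z\le Cvz$, with $C$ absolute.

*Proof.* Let $r(\lambda)=E\sqrt{a_Z}$, so $r(0)=0$. By (1), $\operatorname{Var}\sqrt{a_Z}\le v$. The Cramér–Rao inequality gives $r'^2\le v/\lambda$ in the Poisson case and $r'^2\le v/(\lambda(1-\lambda/k))$ in the binomial case. Integrating, $r(\lambda)\le\pi\sqrt{v\lambda}$ in both cases.

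At $\lambda=z\ge1$, Stirling's formula gives $P(Z=z)\ge cz^{-1/2}$. The variance bound then gives $|\sqrt{a_z}-r(z)|\le C\sqrt v\,z^{1/4}$. ∎

**Lemma 4.** Let $Z\sim\mathrm{Bin}(k,w)$ and $\lambda=kw$. The Poisson case is included, with $w=0$ and $k=\infty$. Let $A(z)=z+\xi(z)$ satisfy $0\le A(z)\le Kz$. Suppose that on the interval $J=[\lambda/2,2\lambda]\cap[0,k]$ the function $\xi$ has a Lipschitz derivative and $|\xi^{(j)}(z)|\le Kz^{1/2-j}$ almost everywhere, for $j=0,1,2$. Then, for $\lambda\ge\lambda_0(K)$,
$$EA(Z)=A(\lambda)+O_K(1),$$
$$\operatorname{Ent}A(Z)\le(1-w)\Big(\frac12+\xi'(\lambda)-\frac{\xi(\lambda)}{2\lambda}\Big)+O_K(1/\lambda).$$

*Proof.* Put $X=Z-\lambda$, $u=A(\lambda)\asymp\lambda$ and $U=A(Z)-u$. The event $Z\notin J$ has exponentially small probability. Outside it, $U=A'(\lambda)X+O(\lambda^{-3/2}X^2)$ and $U=O(|X|)$. Since $EX^3=O(\lambda)$ and $EX^4=O(\lambda^2)$,
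$$EU=O(1),\quad EU^2=A'(\lambda)^2\lambda(1-w)+O(1),\quad EU^3=O(\lambda),\quad EU^4=O(\lambda^2).$$
For all $U\ge-u$ we have $\Phi_u(u+U)=\frac{U^2}{2u}-\frac{U^3}{6u^2}+O(U^4/u^3)$. So (1) gives
$$\operatorname{Ent}A(Z)\le(1-w)\frac{\lambda A'(\lambda)^2}{2A(\lambda)}+O(1/\lambda).$$
Now expand in $\xi'(\lambda)$ and $\xi(\lambda)/\lambda$, both of which are $O(\lambda^{-1/2})$. ∎

## 3. Two explicit priors

Put $K_z(\lambda)=\lambda^ze^{-\lambda}\ln(z/\lambda)$.

**Proposition 5.** Let $\nu$ be a nonzero measure on $(0,\infty)$, supported away from $0$, with $\nu((0,x])$ growing at most polynomially. Suppose $\int K_z\,d\nu\ge0$ for all integers $z\ge1$. Then, with $\nu^{*q}$ the $q$-fold convolution,
$$V_{k,q}\ge\frac{\int S^ke^{-S}\ln(S/k)\,d\nu^{*q}(S)}{\int S^ke^{-S}\,d\nu^{*q}(S)}.\tag{6}$$

*Proof.* Draw $(\lambda_1,\dots,\lambda_q)$ and a tally $Z$ of sum $k$ with joint law proportional to
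$$\prod_y\frac{\lambda_y^{z_y}e^{-\lambda_y}}{z_y!}\,\nu(d\lambda_y).$$
Put $S=\sum_y\lambda_y$ and $W_y=\lambda_y/S$. Given the $\lambda_y$, the tally is $\mathrm{Mult}(k,W)$. The law of $S$ is proportional to $S^ke^{-S}d\nu^{*q}$. For any attack,
$$\max_wI_\theta(w)\ge EL(W)=E\ln\frac Sk+\sum_yE\Big[\theta_y(Z)\ln\frac{Z_y}{\lambda_y}\Big].$$
Given $Z$, the law of $\lambda_y$ is proportional to $\lambda^{Z_y}e^{-\lambda}d\nu$. Since $\theta_y=0$ when $Z_y=0$, the hypothesis makes every term of the last sum nonnegative. ∎

Let $d\nu_0=\lambda^{-1/2}(1+\frac1{20\lambda})\,d\lambda$ on $(0,\infty)$. We define two measures:

* $\nu_1$ has density $(\lambda-\frac1{10})^{-1/2}$ on $(\frac1{10},\infty)$.
* $\nu_2$ is the restriction of $\nu_0$ to $(\frac14,\infty)$, plus an atom of mass $0.64$ at $\frac14$.

**Lemma 6.** Both $\nu_1$ and $\nu_2$ satisfy the hypothesis of Proposition 5.

*Proof.* Gamma integrals and $\psi(z+\frac12)=\psi(z-\frac12)+1/(z-\frac12)$ give
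$$\int K_z\,d\nu_0=\Gamma(z+\tfrac12)\left[\frac1{20(z-\frac12)^2}-\delta(z)\Big(1+\frac1{20z-10}\Big)\right].$$
For $z=1$ this exceeds $0.1416$, since $\delta(1)=0.036489\ldots$. For $z\ge2$, (5) gives
$$\int K_z\,d\nu_0\ge\Gamma(z+\tfrac12)\Big(\frac1{144z^2}+\frac1{20z^3}\Big).\tag{7}$$
Integrals near $0$ will be bounded using
$$\int_0^x\lambda^{p-1}\ln\frac z\lambda\,d\lambda=\frac{x^p}p\Big(\ln\frac zx+\frac1p\Big).\tag{8}$$

*The measure $\nu_1$, $z\ge2$.* On $(\frac1{10},\infty)$ we have $\nu_1\ge\nu_0$. On $(2,\infty)$ the difference of densities is at most $0.004\lambda^{-5/2}$. Replacing $\nu_0$ by $\nu_1$ can therefore decrease the integral only on $(z,\infty)$ and on $(0,\frac1{10})$.

On $(z,\infty)$, using $\ln(\lambda/z)\le\lambda/z$, the loss is at most $0.005\,\Gamma(z+\frac12)/z^2$. The first term of (7) covers this.

On $(0,\frac1{10})$ the loss for $z=2$ is below $0.0082$, by (8) and $e^{-\lambda}\le1$. The second term of (7) exceeds $0.0083$ at $z=2$. When $z$ increases by one, the loss is multiplied by at most $\frac15$ and that term by at least $\frac{20}{27}$. So the second term covers this loss for all $z\ge2$.

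*The measure $\nu_1$, $z=1$.* Let $X\sim\mathrm{Gamma}(\frac12)$ and $H(x)=E\ln(x+X)$. We need $E[(x+X)\ln(x+X)]\le0$ at $x=0.1$. By integration by parts, this expectation equals $(x+\frac12)H(x)+1-xH'(x)$. Moreover $H(0)=\psi(\frac12)=-1.96351\ldots$, and
$$H'(x)=\sqrt{\pi/x}\,e^x\operatorname{erfc}\sqrt x=\sqrt{\pi/x}\,e^x-2\sum_{n\ge0}\frac{(2x)^n}{(2n+1)!!}.$$
This series and its termwise integral give $H'(0.1)=4.0556\ldots$ and $H(0.1)=-1.0108\ldots$. The expectation is therefore below $-0.01$.

*The measure $\nu_2$, $z=1$.* Using $e^{-\lambda}\le1-\lambda+\lambda^2/2$ and (8), we get $\int_0^{1/4}K_1\,d\nu_0<0.3120$. The atom contributes $0.64K_1(\frac14)>0.1727$, and $0.1416+0.1727>0.3120$.

*The measure $\nu_2$, $z\ge2$.* By (7), it suffices to show $\int_0^{1/4}K_z\,d\nu_0\le0.64K_z(\frac14)$. For $\lambda<\frac14$ the ratio $K_z(\lambda)/K_z(\frac14)$ decreases in $z$, so it suffices to take $z=2$. Then the left side is below $0.043$ by (8), and the right side exceeds $0.064$. ∎

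**Proof of Theorem 2.** The measure $\nu_1^{*q}$ has density proportional to $(S-q/10)^{q/2-1}$ on $S>q/10$, and zero elsewhere. Its ratio to $S^{q/2-1}$ is nondecreasing. So the law of $S$ in (6) stochastically dominates $\mathrm{Gamma}(k+q/2)$, and $E\ln S\ge\psi(k+q/2)$. The strict inequality in the theorem follows from (5).

For the interleaving attack, Jensen's inequality gives
$$I_\theta(w)\le\ln\sum_{y:\,w_y>0}\frac{EZ_y^2}{k^2w_y}\le\ln\Big(1+\frac{q-1}k\Big).\qquad∎$$

We now apply (6) to $\nu_2$, with $q=2$. The measure $\nu_2*\nu_2$ has an atom at $\frac12$, and for $S>\frac12$ its density is
$$\pi-4\arcsin\frac1{2\sqrt S}+\Big(\frac S{20}+\frac1{400}\Big)\frac{8(S-\frac12)}{S^2\sqrt{S-\frac14}}+\frac{1.28}{\sqrt{S-\frac14}}\Big(1+\frac1{20S-5}\Big).$$
This equals $\pi-0.32S^{-1/2}+O(S^{-3/2})$. Divide the numerator and denominator of (6) by $k!$. The numerator becomes
$$\pi\big(\psi(k+1)-\ln k\big)-0.32\,\frac{\Gamma(k+\frac12)}{k!}\,\delta(k)+O(k^{-2})=\frac\pi{2k}+O(k^{-2}).$$
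The denominator becomes $\pi-0.32k^{-1/2}+O(k^{-3/2})$. Hence
$$V_{k,2}\ge\frac1{2k}+\frac{\beta_2}{25}\,k^{-3/2}-O(k^{-2}).\tag{9}$$

## 4. The Poisson problem

For $a\in\mathcal A$, put
$$G(\lambda)=E_\lambda a_Z,\qquad \ell(\lambda)=E_\lambda\Big[a_Z\ln\frac Z\lambda\Big],\qquad m_z=\int_0^\infty P_{t^2}(z)\,dt=\frac{\Gamma(z+\frac12)}{2\,z!}.$$
By (2), $\ell(\lambda)\le\operatorname{Ent}_\lambda a\le\frac12$. By Lemma 3, $a_z\le Cz$. We also have
$$\operatorname{Var}_\lambda a=O(\lambda)\qquad(\lambda\ge1).\tag{10}$$
Indeed, let $r=E_\lambda\sqrt{a_Z}$. On $\{Z\le2\lambda\}$ we have $(a_Z-r^2)^2\le C\lambda(\sqrt{a_Z}-r)^2$, so (1) applies. The complementary event contributes $O(1)$.

**Lemma 7.** For $a\in\mathcal A$ the limit $\sigma(a)$ exists in $(-\infty,\infty]$, and
$$\sigma(a)=\int_0^\infty\big(\tfrac12-\ell(t^2)\big)\,dt-\sum_{z\ge1}a_zm_z\delta(z).\tag{11}$$
The series converges, since its terms are $O(z^{-3/2})$.

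*Proof.* Let $\lambda\ge1$ and $x=Z/\lambda-1$. Differentiating $G$ and using (10),
$$E[a_Zx]=G'=O(1),\qquad E[a_Zx^2]=G''+\frac{G+G'}\lambda,$$
$$E[a_Zx^3]=G\,Ex^3+\operatorname{Cov}(a_Z,x^3)=O(1/\lambda).$$
We have $|\ln(1+x)-x+x^2/2-x^3/3|\le Cx^4/(1+x)$, and $a_Z/(1+x)\le C\lambda$ for $Z\ge1$. Therefore
$$\ell=G'-\frac{G''}2-\frac G{2\lambda}+O(1/\lambda).$$
It follows that
$$\frac d{dt}\left[\frac{t^2-G(t^2)}{2t}+\frac{G'(t^2)}{4t}\right]=\frac12-\ell(t^2)+O(t^{-2}).$$
Since $\frac12-\ell\ge0$, the limit exists.

To identify it, use
$$\int_0^\infty e^{-\varepsilon t^2}P_{t^2}(z)\ln\frac z{t^2}\,dt=m_z(1+\varepsilon)^{-z-1/2}\big(\ln(1+\varepsilon)-\delta(z)\big)$$
and $\frac12\int_0^\infty e^{-\varepsilon t^2}dt=\varepsilon\int_0^\infty t^2e^{-\varepsilon t^2}dt$. These give
$$\begin{aligned}\int_0^\infty e^{-\varepsilon t^2}\big(\tfrac12-\ell(t^2)\big)dt-\sum_{z\ge1}\frac{a_zm_z\delta(z)}{(1+\varepsilon)^{z+1/2}}
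&=\int_0^\infty e^{-\varepsilon t^2}\big(\varepsilon t^2-\ln(1+\varepsilon)G(t^2)\big)dt\\
&=\int_0^\infty2\varepsilon te^{-\varepsilon t^2}\,\frac{t^2-G(t^2)}{2t}\,dt+O(\sqrt\varepsilon).\end{aligned}$$
Let $\varepsilon\downarrow0$. The left side tends to the right side of (11) by monotone convergence. The last integral tends to $\sigma(a)$, because $2\varepsilon te^{-\varepsilon t^2}$ is a probability density whose mass escapes to infinity. ∎

The next lemma replaces the smoothness assumption of earlier work. It shows that finiteness of $\sigma(a)$ forces $a$ to be close to a smooth sequence.

**Lemma 8.** Let $a\in\mathcal A$ with $s=\sigma(a)<\infty$. Put $b_z=z-2s\sqrt z$ and $d_z=(a_z-b_z)/\sqrt z$, with $d_0=0$. Then $a_z/z\to1$, and
$$E_\lambda\big[(\sqrt Z-\sqrt\lambda)^2d_Z^2\big]\to0\qquad(\lambda\to\infty).$$

*Proof.* By (11), there are $\lambda_n\in[n^2,(n+1)^2]$ with $\frac12-\ell(\lambda_n)\to0$. At $\lambda=\lambda_n$, (1) gives
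$$E_\lambda\Big(\sqrt{a_Z}-\sqrt{GZ/\lambda}\Big)^2\le E_\lambda\Phi_{GZ/\lambda}(a_Z)=\operatorname{Ent}_\lambda a-\ell(\lambda)\to0.$$
Let $B_n=\{z:n\le\sqrt z<n+1\}$. Uniformly on $B_n$ we have $P_{\lambda_n}(z)\ge c/n$ by (4), and $G(\lambda_n)z/\lambda_n=b_z+o(n)$ by the definition of $s$. Both square roots above are $O(n)$ on $B_n$. Hence
$$M_n:=\frac1n\sum_{z\in B_n}d_z^2\to0.$$
In particular $d_z=o(z^{1/4})$, so $a_z/z\to1$. By (1) and (4), the expectation in the lemma is at most $C\sum_nM_ne^{-(n-\sqrt\lambda)^2/2}$, which tends to $0$. ∎

**Lemma 9.** The sequence $a_z=(\sqrt{z+1}-1)^2$ belongs to $\mathcal A$ and has $\sigma(a)=1$. Hence $s_*\le1$.

*Proof.* The value of $\sigma$ follows from $E_\lambda\sqrt{Z+1}\sim\sqrt\lambda$.

Put $\mu=\sqrt{\lambda+1}$, $m=\mu-1$ and $U=\sqrt{Z+1}-\mu$, so that $a_Z=(m+U)^2$. The function $U\mapsto\Phi_{m^2}((m+U)^2)$ has negative fourth derivative. Taylor's theorem and (1) give
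$$\operatorname{Ent}_\lambda a\le2EU^2+\frac2{3m}EU^3.$$
By concavity, $U\le(Z-\lambda)/(2\mu)$, so $EU^3\le\lambda/(8\mu^3)$. Since $\lambda/m=\mu+1\le2\mu$, the cubic term is at most $1/(6\mu^2)$.

Next, $(\sqrt{z+2}+\sqrt{z+1})^2\ge4(z+1.45)$, and
$$E_\lambda\frac1{Z+1.45}=\int_0^1x^{0.45}e^{-\lambda(1-x)}dx\le\frac1{\lambda+0.45}.$$
The Poisson Poincaré inequality $\operatorname{Var}_\lambda f\le\lambda E_\lambda(f(Z+1)-f(Z))^2$ therefore gives
$$\operatorname{Var}U\le\tfrac14\big(1-0.45/\mu^2\big).$$

Let $v=EU^2$. We have $v\le1$ because $|U|\le|Z-\lambda|/\mu$, and $EU=-v/(2\mu)$ because $E(\mu+U)^2=\mu^2$. Thus $v=\operatorname{Var}U+v^2/(4\mu^2)$. This first gives $v\le\frac13$, and then $v\le\operatorname{Var}U+1/(36\mu^2)$. Altogether,
$$\operatorname{Ent}_\lambda a\le\frac12+\frac1{\mu^2}\Big(-0.225+\frac1{18}+\frac16\Big)<\frac12.\qquad∎$$

## 5. The lower bound in Theorem 1

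Write $V=V_{k,q}$. We prove
$$\liminf_{k\to\infty}k^{3/2}\Big(V-\frac{q-1}{2k}\Big)\ge\beta_qs_*.\tag{12}$$
For each $k$ choose a minimax attack $\theta$. By convexity, we may take it invariant under permutations of the alphabet. By Theorem 2, $kV\le q-1$.

**Step 1: a priori bounds.** Write $w=(\lambda/k,(1-\lambda/k)\omega)$, where $\omega$ is a probability vector on the symbols $2,\dots,q$. The sequence
$$a^\omega_j=kE[\theta_1(Z)\mid Z_1=j]$$
does not depend on $\lambda$. It satisfies $a_0^\omega=0$ and $\operatorname{Ent}a^\omega_{Z_1}\le k\operatorname{Ent}\theta_1\le q-1$ for every $\lambda$. Lemma 3 gives
$$a^\omega_j\le Cj.\tag{13}$$

For $j\ge1$ we have $\frac1j\le\frac1{j+1}+\frac3{(j+1)(j+2)}$, so $E[\lambda/Z_1;\,Z_1\ge1]\le1+3/\lambda$. Apply (2) to $f=a^\omega_{Z_1}$, with $h=\ln(\lambda/Z_1)$ on $\{Z_1\ge1\}$ and $h=-\infty$ elsewhere. This gives
$$-kL_1(w)\le q-1+C\lambda\ln(1+3/\lambda)\le C.$$
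By symmetry, throughout the open simplex,
$$0\le V-L(w)\le C/k.\tag{14}$$

Now let $W\sim\mathrm{Dirichlet}(\frac12,\dots,\frac12)$. The associated $\omega$ is independent of $W_1$ and is Dirichlet with all parameters $\frac12$; for $q=2$ it is constant. Put $a^{(k)}=E_\omega a^\omega$.

We may assume that the lower limit in (12) is not $+\infty$. Pass to a subsequence that attains it and along which $a^{(k)}$ converges pointwise to a sequence $a$. This is possible by (13). Along this subsequence, using Theorem 2, $kV\to(q-1)/2$.

**Step 2: the limit belongs to $\mathcal A$.** Fix $\lambda>0$ and condition on $W_1=\lambda/k$. Given $Z$, the vector $\omega$ is Dirichlet with parameters $Z_y+\frac12$, $y\ge2$. With all expectations conditional on $W_1=\lambda/k$, we get
$$E\sum_{y\ge2}L_y(W)=E\Big[\Big(1-\frac{a^{(k)}_{Z_1}}k\Big)\Big(\psi\big(k-Z_1+\tfrac{q-1}2\big)-\ln(k-\lambda)\Big)\Big]-\sum_{y\ge2}E[\theta_y\,\delta(Z_y)].$$
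Here and below, terms with $Z_y=0$ are zero.

For $Z_1\le k/2$,
$$\psi\big(k-Z_1+\tfrac{q-1}2\big)-\ln(k-\lambda)=\frac{(q-2)/2+\lambda-Z_1}k+O_\lambda\Big(\frac{(1+Z_1)^2}{k^2}\Big).$$
The event $Z_1>k/2$ has exponentially small probability. By (13), the first expectation is therefore $\frac{q-2}{2k}+O_\lambda(k^{-2})$.

By (5), (13) and symmetry,
$$kE[\theta_y\delta(Z_y)\mid W=w]\le CE[1/Z_y;\,Z_y\ge1]\le C\min\Big(1,\frac2{kw_y}\Big).$$
For $y\ge2$, the average of this over $\omega$ tends to $0$ by dominated convergence. Consequently
$$kE\Big[\sum_{y\ge2}L_y(W)\,\Big|\,W_1=\frac\lambda k\Big]\to\frac{q-2}2.\tag{15}$$

Average the inequality $kV\ge\operatorname{Ent}a^\omega_{Z_1}+k\sum_{y\ge2}L_y$ over $\omega$, and use the convexity of $\operatorname{Ent}$. The bound (13) lets us pass to the Poisson limit, which gives
$$\frac{q-1}2\ge\operatorname{Ent}_\lambda a+\frac{q-2}2.$$
Thus $a\in\mathcal A$. In the same way $kE[L_1(W)\mid W_1=\lambda/k]\to\ell(\lambda)$. With (15), this gives
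$$kE[V-L(W)\mid W_1=\lambda/k]\to\tfrac12-\ell(\lambda).\tag{16}$$

**Step 3: averaging.** We write $V=EL(W)+E[V-L(W)]$ and estimate the two terms. The Dirichlet posterior gives the exact identity
$$EL(W)=\psi\Big(k+\frac q2\Big)-\ln k-\frac qk\sum_{j=1}^kP(Z_1=j)\,a^{(k)}_j\delta(j),$$
where
$$qP(Z_1=j)=\beta_qm_j\,\frac{k!\;\Gamma(k-j+\frac{q-1}2)}{(k-j)!\;\Gamma(k+\frac q2)}.$$
The last fraction is asymptotic to $k^{-1/2}$ for fixed $j$, and is $O(k^{-1/2})$ uniformly for $j\le k/2$. By (5) and (13), the terms with $j>k/2$ contribute $O(k^{-2})$ to $EL(W)$. Dominated convergence gives
$$EL(W)=\frac{q-1}{2k}-\beta_qk^{-3/2}\Big(\sum_{j\ge1}a_jm_j\delta(j)+o(1)\Big).\tag{17}$$

For the second term, fix $T$ and keep only the union of the events $\{W_y\le T^2/k\}$. This is allowed because $V-L\ge0$. Any two of these events intersect with probability $O_T(1/k)$. Indeed, for $q=2$ they are disjoint when $k$ is large, and for $q\ge3$ the sum of two coordinates is $\mathrm{Beta}(1,\frac{q-2}2)$. By (14), the overlaps contribute $O_T(k^{-2})$.

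The density of $t=\sqrt{kW_1}$ is $\frac{\beta_q}{q\sqrt k}(1-t^2/k)^{(q-3)/2}$. So symmetry, (16) and Fatou's lemma give
$$\liminf k^{3/2}E[V-L(W)]\ge\beta_q\int_0^T\big(\tfrac12-\ell(t^2)\big)\,dt.$$
Add (17) and let $T\to\infty$. By (11), the lower limit in (12) is at least $\beta_q\sigma(a)\ge\beta_qs_*$. ∎

## 6. The upper bound in Theorem 1

Fix $a\in\mathcal A$ with $s=\sigma(a)<\infty$, and fix $\eta\in(0,1]$. We construct attacks showing that
$$V_{k,q}\le\frac{q-1}{2k}+(s+\eta)\beta_qk^{-3/2}+O_{a,\eta,q}(k^{-5/3}).\tag{18}$$
The attack outputs $y$ with probability proportional to a weight $A(Z_y)$. The weight follows $a$ for small tallies and is smooth for large ones.

We use a large parameter $T$, fixed before $k\to\infty$. In Steps 1 and 2, constants may depend on $a,\eta,q$, but not on $T$ or $k$.

**Step 1: smoothing the tail.** Let $b$ and $d$ be as in Lemma 8. Put
$$\chi(z)=\min\{1,\max\{0,\,2-\sqrt z/T\}\},\qquad \tilde a=\chi a+(1-\chi)b.$$
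For large $T$ we have $0\le\tilde a_z\le Cz$. We claim that
$$\sup_{\lambda\le9T^2}\operatorname{Ent}_\lambda\tilde a\le\tfrac12+o(1/T)\qquad(T\to\infty).\tag{19}$$

For $\lambda\le T^2/4$ this follows from locality, because $\tilde a_z=a_z$ for $z\le T^2$.

Let $T^2/4\le\lambda\le9T^2$. For this estimate only, replace $a_z$ and $b_z$ by $z$ when $z<T^2/16$. By locality, the errors are $O(e^{-cT^2})$. By Lemma 8, both sequences now lie between $z/2$ and $2z$ when $T$ is large. Write $\tilde a=f+\Delta$, where
$$f=\chi(\lambda)a+(1-\chi(\lambda))b,\qquad \Delta_z=(\chi(z)-\chi(\lambda))(a_z-b_z).$$

Lemma 4 gives $\operatorname{Ent}_\lambda b\le\frac12+O(T^{-2})$, so $\operatorname{Ent}_\lambda f\le\frac12+O(T^{-2})$ by convexity. By (10) and $|b_z-z|\le C\sqrt z$, we have $\operatorname{Var}_\lambda f/E_\lambda f=O(1)$. By Lemma 8,
$$E_\lambda[\Delta^2/f]\le2T^{-2}E_\lambda\big[(\sqrt Z-\sqrt\lambda)^2d_Z^2\big]=o(T^{-2}).$$
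Now (3) proves (19).

**Step 2: the weights.** For $w\in[0,1]$ define
$$g(w)=\frac{\beta_q}2\int_0^1\sqrt{1-u+wu}\;u^{(q-3)/2}\,du.$$
A beta integral gives $g(0)=1$. Differentiation under the integral shows that $g$, $g'$ and $w^2g''$ are bounded. A change of variables gives
$$(1-w)^{(q-1)/2}g(w)=\frac{\beta_q}2\int_w^1\sqrt x\,(1-x)^{(q-3)/2}dx,$$
and differentiating this yields
$$(q-1)g(w)-2(1-w)g'(w)=\beta_q\sqrt w.\tag{20}$$

Let $p(x)=x/10$ for $0\le x\le5$, and $p(x)=1-\frac5{2x}$ for $x\ge5$. Then $p'$ is Lipschitz, $p(x)\le x/10$, and $p'(x)\ge0.9/x^2$ for $x\ge3$. The functions $p$, $xp'$ and $x^2p''$ are bounded.

Set $A(0)=0$, and for $1\le z\le k$ set
$$A(z)=\Big(1-\frac{2\eta\,p(\sqrt z/T)}{\sqrt z}\Big)\tilde a_z-2(s+\eta)(1-\chi(z))\sqrt z\,\big(g(z/k)-1\big).$$
For large $T$ we have $0\le A(z)\le Cz$, since $a_z/z\to1$.

We claim that for sufficiently large $T$, and then all sufficiently large $k$, the following holds for every $w\in[0,1]$ and $Z\sim\mathrm{Bin}(k,w)$:
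$$\operatorname{Ent}A(Z)\le\frac{q-1}{2k}EA(Z)+\frac{1-qw}2+\frac{(s+\eta)\beta_q\,w}{\sqrt k}+\frac Ck.\tag{21}$$
Put $\lambda=kw$.

*Case $\lambda\ge9T^2$.* For $z\ge4T^2$ we have $A(z)=z+\xi(z)$, where
$$\xi(z)=-2(s+\eta)\sqrt z\,g(z/k)+2\eta\sqrt z\,\big(1-p(\sqrt z/T)\big)+4\eta s\,p(\sqrt z/T).$$
This formula, read for real $z$, satisfies the hypotheses of Lemma 4 with $K$ independent of $T$ and $k$. Note that $\xi'-\xi/(2z)=\sqrt z\,(\xi/\sqrt z)'$. Hence
$$\operatorname{Ent}A(Z)\le(1-w)\Big(\frac12-\frac{2(s+\eta)\sqrt w\,g'(w)}{\sqrt k}-\frac{0.9\,\eta T}\lambda\Big)+\frac C\lambda.$$
The middle term of $\xi$ is nonnegative, so Lemma 4 also gives
$$\frac{EA(Z)}k\ge w-\frac{2(s+\eta)\sqrt w\,g(w)}{\sqrt k}-\frac Ck.$$
Combining these with (20),
$$\operatorname{Ent}A(Z)-\frac{q-1}{2k}EA(Z)\le\frac{1-qw}2+\frac{(s+\eta)\beta_qw}{\sqrt k}+\frac{C-0.9\,\eta T(1-w)}\lambda.$$
Take $T$ with $0.45\,\eta T\ge C$. The last term is then nonpositive for $w\le\frac12$, and at most $2C/k$ for $w>\frac12$.

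*Case $\lambda\le9T^2$.* As $k\to\infty$, $A$ converges pointwise to a sequence $A_\infty$, which equals $(1-\frac\eta{5T})\tilde a_z$ for $z\le25T^2$. By homogeneity, locality and (19),
$$\sup_{\lambda\le9T^2}\operatorname{Ent}_\lambda A_\infty\le\Big(1-\frac\eta{5T}\Big)\Big(\frac12+o(1/T)\Big)+O(e^{-cT^2}).$$
Fix $T$ large enough that this is also strictly below $\frac12$.

Since $0\le A(z)\le Cz$, the Poisson limit gives $\operatorname{Ent}A(Z)-\operatorname{Ent}_\lambda A_\infty\to0$ uniformly for $\lambda\le9T^2$. The right side of (21) tends to $\frac12$ uniformly in this range. This proves (21).

**Step 3: the attack.** Constants may now depend on $T$. All estimates are uniform in the probability vector $w$.

Let $Z\sim\mathrm{Mult}(k,w)$ and $N=\sum_yA(Z_y)$. On the integers of $[0,k]$, the function $\xi(z)=A(z)-z$ satisfies
$$|\xi(z)-\xi(z')|\le C|\sqrt z-\sqrt{z'}|\le C|z-z'|^{1/2}.\tag{22}$$
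This follows from the bound on $\xi'$ for $z\ge4T^2$ and the boundedness of $\xi$ on the finitely many smaller integers. In particular $N=k+O(\sqrt k)>0$ for every tally, when $k$ is large. So
$$\theta_y(Z)=A(Z_y)/N$$
is an attack.

Put $r_y=EA(Z_y)/EN$, and let $D$ denote relative entropy. Expanding the logarithms gives
$$\sum_y\operatorname{Ent}A(Z_y)=E[N\,D(\theta(Z)\|r)]+\operatorname{Ent}N.$$
Sum (21) over $y$, using $\sum_y(1-qw_y)=0$ and $\operatorname{Ent}N\ge0$. We obtain
$$E[N\,D(\theta(Z)\|r)]\le\frac{q-1}{2k}EN+\frac{(s+\eta)\beta_q}{\sqrt k}+O(1/k).\tag{23}$$

Let $\mathcal E$ be the event that $|Z_y-kw_y|\le k^{2/3}$ for all $y$. By Hoeffding's inequality, its complement has probability at most $2qe^{-2k^{1/3}}$. By (22), $N$ varies by $O(k^{1/3})$ on $\mathcal E$. Therefore $N\ge(1-O(k^{-2/3}))EN$ on $\mathcal E$.

Put $r'_y=(1-k^{-2})r_y+k^{-2}/q$. Then $D(\theta\|r')\le D(\theta\|r)+2k^{-2}$ and $D(\theta\|r')\le\ln(qk^2)$. Mutual information is at most the mean divergence from any fixed output law, so
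$$\begin{aligned}I_\theta(w)\le ED(\theta(Z)\|r')&\le E[D(\theta(Z)\|r);\mathcal E]+O(k^{-2})\\
&\le\big(1+O(k^{-2/3})\big)\frac{E[N\,D(\theta(Z)\|r)]}{EN}+O(k^{-2}).\end{aligned}$$
Substituting (23) and $EN=k+O(\sqrt k)$ proves (18). ∎

**Proof of Theorem 1.** Lemma 9 gives $s_*\le1$. In (18), let $k\to\infty$, then let $\eta\to0$, and take the infimum over $a$. Together with (12), this gives
$$k^{3/2}\Big(V_{k,q}-\frac{q-1}{2k}\Big)\to\beta_qs_*.$$
Comparing the case $q=2$ with (9) gives $s_*\ge\frac1{25}$. ∎

## 7. Two consequences

**The arcsine prior is not second-order optimal.** For the interleaving attack, $I_\theta=L$ and $a^{(k)}_j=j$. The computation (17) then shows that the $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ prior, which for $q=2$ is the arcsine law, guarantees a payoff of at most $\frac{q-1}{2k}-ck^{-3/2}$ for large $k$. By Theorem 1, the second-order term of the optimal payoff has the opposite sign.

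**Joint decoding beats simple decoding at second order.** The binary simple-decoder capacity is at most its value against the interleaving attack. That value is $\frac1{2k^2\ln2}+O(k^{-4})$ (see [3] and [12, Proposition 1]). By Theorem 1, $C_{k,2}$ exceeds the simple-decoder capacity by at least $ck^{-5/2}$ for large $k$.

## References

1. P. Moulin, *Universal fingerprinting: capacity and random-coding exponents*, arXiv:0801.3837.
2. Y.-W. Huang and P. Moulin, *Saddle-point solution of the fingerprinting capacity game under the marking assumption*, ISIT 2009; arXiv:0905.1375.
3. Y.-W. Huang and P. Moulin, *On the saddle-point solution and the large-coalition asymptotics of fingerprinting games*, IEEE Trans. Inf. Forensics Security, 2012; arXiv:1011.1261.
4. D. Boesten and B. Škorić, *Asymptotic fingerprinting capacity for non-binary alphabets*, arXiv:1102.0445.
5. E. Amiri and G. Tardos, *High rate fingerprinting codes and the fingerprinting capacity*, SODA 2009, 336–345.
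6. Y.-W. Huang and P. Moulin, *On fingerprinting capacity games for arbitrary alphabets and their asymptotics*, ISIT 2012.
7. B. Joudeh and B. Škorić, *Collusion-resistant fingerprinting of parallel content channels*, arXiv:2204.08575.
8. G. Tardos, *Optimal probabilistic fingerprint codes*, STOC 2003, 116–125.
9. T. Laarhoven, *Asymptotics of fingerprinting and group testing: capacity-achieving log-likelihood decoders*, arXiv:1404.2825.
10. Q. Xie and A. R. Barron, *Minimax redundancy for the class of memoryless sources*, IEEE Trans. Inf. Theory 43 (1997).
11. D. Braess and T. Sauer, *Bernstein polynomials and learning theory*, J. Approx. Theory 128 (2004).
12. T. Laarhoven, *Asymptotics of fingerprinting and group testing: tight bounds from channel capacities*, arXiv:1404.2576.
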